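\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mac}{\mathcal{M}_0^{ac}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}^{a,b}}
\newcommand{\hB}{\widehat{\mathcal{B}}^{a,b}}
\newcommand{\T}{T^{a,b}}
\newcommand{\hT}{\widehat{T}^{a,b}_2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Benamou-Brenier formula for the Generalized Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Wasserstein distances $W_p^{a,b}$ of Piccoli and Rossi compare measures of different masses, by charging both for moving mass and for creating or removing it. Their generalized Benamou-Brenier formula expresses the square of $W_2^{a,b}$ as the least action among solutions of a transport equation with source. Earlier proofs rest on approximating such solutions.

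In this paper we derive the formula from the standard Benamou-Brenier formula by an exact transformation. Both inequalities follow from the fact that adding mass at rest does not increase the kinetic energy:\\
1) one choice of the added mass cancels an arbitrary integrable source, and gives the lower bound for the action;\\
2) another choice, affine in time, gives the upper bound.
\end{abstract}

\section{Introduction}

Optimal transportation is tied to the transport equation by the formula of Benamou and Brenier \cite{bb}: the squared Wasserstein distance $W_2^2(\mu_0,\mu_1)$ is the least value of the kinetic energy $\A[\mu,v]=\int_0^1\int|v_t|^2\,d\mu_t\,dt$ among evolutions that carry $\mu_0$ to $\mu_1$ and conserve mass. We refer to \cite{villani} for this theory.

To treat measures of unequal mass, Piccoli and Rossi \cite{gw,pr} introduced the generalized Wasserstein distances. In the form used in \cite{pr}, they are $W^{a,b}_p:=(\T_p)^{1/p}$, with
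\[
\T_p(\mu,\nu):=\inf_{|\tilde\mu|=|\tilde\nu|}\ a^p\big(|\mu-\tilde\mu|+|\nu-\tilde\nu|\big)^p+b^pW_p^p(\tilde\mu,\tilde\nu).
\]
The corresponding dynamics is the transport equation with source
\begin{equation}\label{pde}
\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=h_t .
\end{equation}
The main theorem of \cite{pr} is the generalized Benamou-Brenier formula\footnote{Here $W_2^2$ is homogeneous of degree one in the mass, as $\A$ is. This is the convention that the proof in \cite{pr} requires, although a different mass coefficient is printed in its Section 2.1. The printed coefficient is treated in Remark \ref{r-norm} and Proposition \ref{p-norm}. All references to \cite{pr} are to the arXiv version.}
\begin{equation}\label{intro-bb}
\T_2(\mu_0,\mu_1)=\inf\Big\{a^2\|h\|_{L^1}^2+b^2\A[\mu,v]\ \Big|\ (\mu,v,h)\mbox{ solves \eqref{pde} and joins $\mu_0$ to $\mu_1$}\Big\}.
\end{equation}

The hard part of \eqref{intro-bb} is the lower bound for the action, since creation, transport and removal may all happen at once. In \cite{pr} they are separated by a sample-and-hold scheme. One proves convergence of the scheme, reorders its steps until the standard Benamou-Brenier formula applies, and then removes the extra regularity assumed for $v$ and $h$. Later, Chizat, Peyr\'e, Schmitzer and Vialard \cite{cpsv} proved the equivalence of dynamic and static formulations for a large class of costs, using semi-couplings, regularization and characteristics. Their Theorem 5.2 gives the analogue of \eqref{intro-bb} with a linear penalty on the source.

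Our goal is to show that the source can be eliminated at once. Put each particle that will be created at its place of birth from time $0$, and let it wait there. Leave each particle that is removed at its place of removal until time $1$. In formulas, set
\begin{equation}\label{intro-rho}
\rho_t:=\mu_t+\int_t^1h_s^+\,ds+\int_0^th_s^-\,ds .
\end{equation}
This curve solves the transport equation \emph{without} source, with the same momentum $v_t\mu_t$. Its kinetic energy is at most $\A[\mu,v]$, because $\rho_t\ge\mu_t$. Its endpoints are competitors in the definition of $\T_2(\mu_0,\mu_1)$, and $|\mu_0-\rho_0|+|\mu_1-\rho_1|=\|h\|_{L^1}$. The lower bound follows. The only result of optimal transportation needed for \eqref{intro-bb} is thus the standard, source-free formula, in the same form in which \cite{pr} takes it as known.

We have not found the reduction \eqref{intro-rho} in the literature. It has static relatives: Caffarelli and McCann \cite{cm} balance a partial transport problem by adding a reservoir point, and Ambrosio, Mainini and Serfaty \cite{ams} compare signed measures by moving negative parts to the other side. The remaining ingredients are known, and we prove them below. Proposition \ref{p-sub} goes back to \cite{gw}. Lemma \ref{l-rest} is the monotonicity in $\rho$ of the integrand $|m|^2/\rho$ of \cite{bb}. The curve used for the upper bound appears in \cite[Proposition 3.1]{lopt}.

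Section \ref{s-gw} contains the definitions and the one property of $\T_p$ that we use. Section \ref{s-flat}, which is independent of the main proof, treats the other result of \cite{pr}, the equality between $W_1^{1,1}$ and the flat metric. Formula \eqref{intro-bb} is proved in Section \ref{s-bb}.

\section{Generalized Wasserstein distance}\label{s-gw}

\subsection{Notation and standard Wasserstein distance}

Let $\M$ be the set of finite positive Borel measures on $\R^d$, and $\Mac$ the set of those that are absolutely continuous and compactly supported. Absolutely continuous measures are identified with their densities. The total variation norm of a signed measure $\mu=\mu^+-\mu^-$ is written $|\mu|$; for a positive measure it is the mass. The largest measure below both $\mu,\nu\in\M$ is written $\mu\wedge\nu$, and it satisfies
\begin{equation}\label{e-min}
|\mu-\nu|=|\mu|+|\nu|-2|\mu\wedge\nu| .
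\end{equation}

If $|\mu|=|\nu|$, a transference plan $\pi\in\Pi(\mu,\nu)$ is a positive measure on the product space with marginals $\mu$ and $\nu$. Plans are not normalized, so $|\pi|=|\mu|$. For $p\ge1$, the \textbf{Wasserstein distance} is given by
\begin{equation}\label{e-wp}
W_p^p(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int|x-y|^p\,d\pi(x,y)\in[0,+\infty].
\end{equation}

\subsection{Definition of the generalized Wasserstein distance}

The weights $a,b>0$ are fixed throughout.

\begin{definition}\label{d-gw}
For $\mu,\nu\in\M$ and $p\ge1$, set
\begin{equation}\label{e-tw}
\T_p(\mu,\nu):=\inf_{\tilde\mu,\tilde\nu\in\M,\ |\tilde\mu|=|\tilde\nu|}\ a^p\big(|\mu-\tilde\mu|+|\nu-\tilde\nu|\big)^p+b^pW_p^p(\tilde\mu,\tilde\nu),
\end{equation}
and $W_p^{a,b}(\mu,\nu):=\T_p(\mu,\nu)^{1/p}$.
\end{definition}

The competitors $\tilde\mu,\tilde\nu$ may be larger than $\mu,\nu$, and the lower bound for the action uses this freedom. For the upper bound, we need to know that smaller competitors suffice.

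\begin{proposition}\label{p-sub}
Let $\mu,\nu,\tilde\mu,\tilde\nu\in\M$ with $|\tilde\mu|=|\tilde\nu|$, and let $\pi\in\Pi(\tilde\mu,\tilde\nu)$. There is a positive measure $\pi'\le\pi$ whose marginals $\mu',\nu'$ satisfy
\[
\mu'\le\mu,\qquad\nu'\le\nu,\qquad|\mu-\mu'|+|\nu-\nu'|\le|\mu-\tilde\mu|+|\nu-\tilde\nu| .
\]
In particular, the value of \eqref{e-tw} does not change if one requires $\tilde\mu\le\mu$ and $\tilde\nu\le\nu$.
\end{proposition}

\begin{proof}
Write $\mu\wedge\tilde\mu=f\tilde\mu$ and $\nu\wedge\tilde\nu=g\tilde\nu$ with Borel functions $0\le f,g\le1$, and set $\pi':=f(x)g(y)\,\pi$. Then $\pi'\le\pi$, $\mu'\le f\tilde\mu\le\mu$ and $\nu'\le g\tilde\nu\le\nu$. Integrating $f(x)g(y)\ge f(x)+g(y)-1$ against $\pi$ gives $|\pi'|\ge|\mu\wedge\tilde\mu|+|\nu\wedge\tilde\nu|-|\pi|$. Since $2|\pi|=|\tilde\mu|+|\tilde\nu|$, identity \eqref{e-min} yields
\[
|\mu-\mu'|+|\nu-\nu'|=|\mu|+|\nu|-2|\pi'|\le|\mu-\tilde\mu|+|\nu-\tilde\nu| .
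\]
The last assertion follows because $W_p^p(\mu',\nu')\le\int|x-y|^p\,d\pi$ and $\pi$ is arbitrary.
\end{proof}

\section{The distance $W_1^{1,1}$ is the flat metric}\label{s-flat}

For completeness, we prove in this section the duality theorem of \cite{pr}. We claim no novelty here: we use the classical device of adjoining one point to the space, see \cite{guittet,cm}. See also \cite{hanin} for an earlier form of the duality, and \cite{ct} for another proof.

\begin{definition}
Let $\mathbb{F}$ be the set of compactly supported $f:\R^d\to\R$ with $\|f\|_\infty\le1$ and $\|f\|_{Lip}\le1$. The \textbf{flat metric} on $\M$ is $d(\mu,\nu):=\sup_{f\in\mathbb{F}}\int f\,d(\mu-\nu)$.
\end{definition}

\begin{theorem}\label{t-flat}
For all $\mu,\nu\in\M$, one has $W_1^{1,1}(\mu,\nu)=d(\mu,\nu)$.
\end{theorem}

We use the Kantorovich-Rubinstein theorem \cite[Theorem 1.14]{villani} in this form: if $\alpha,\beta$ are finite positive Borel measures of equal mass on a bounded, complete, separable metric space $(X,c)$, then
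\begin{equation}\label{e-kr}
\inf_{\pi\in\Pi(\alpha,\beta)}\int c\,d\pi=\sup\Big\{\int\varphi\,d(\alpha-\beta)\ \Big|\ \varphi\mbox{ is $1$-Lipschitz for }c\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-flat}]
For $f\in\mathbb{F}$ and $\pi\in\Pi(\tilde\mu,\tilde\nu)$ we have $\int f\,d(\mu-\nu)\le|\mu-\tilde\mu|+|\nu-\tilde\nu|+\int|x-y|\,d\pi$. Hence $d\le W_1^{1,1}$.

For the converse, apply \eqref{e-kr} on $X:=\R^d\cup\{*\}$, with $c(x,y):=\min\{|x-y|,2\}$ and $c(x,*):=1$ for $x,y\in\R^d$, to $\alpha:=\mu+|\nu|\delta_*$ and $\beta:=\nu+|\mu|\delta_*$. In the supremum we may assume $\varphi(*)=0$. Then $\|\varphi\|_\infty\le1$ and $\|\varphi\|_{Lip}\le1$ on $\R^d$. The truncations of $\varphi$ between $\pm(R-|x|)^+$ belong to $\mathbb{F}$ and converge boundedly to $\varphi$ as $R\to\infty$. So the supremum is at most $d(\mu,\nu)$.

Now take $\pi\in\Pi(\alpha,\beta)$, and let $\tilde\mu\le\mu$, $\tilde\nu\le\nu$ be the marginals of its restriction to $G:=\{(x,y)\in\R^d\times\R^d\mid|x-y|<2\}$. Outside $G$ one has $c(x,y)=\mathbf{1}_{\R^d}(x)+\mathbf{1}_{\R^d}(y)$. Therefore
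\[
\int c\,d\pi=|\mu-\tilde\mu|+|\nu-\tilde\nu|+\int_G|x-y|\,d\pi\ge W_1^{1,1}(\mu,\nu).\qedhere
\]
\end{proof}

\section{Generalized Benamou-Brenier formula}\label{s-bb}

We begin with the standard formula. Call a couple $(\mu,v)=(\mu_t,v_t)_{t\in[0,1]}$ \textbf{admissible} if $t\mapsto\mu_t\in\Mac$ is weak-$*$ continuous, the supports of all the $\mu_t$ lie in one bounded set, and $v$ is a Borel vector field with
\[
\A[\mu,v]:=\int_0^1\!\!\int_{\R^d}|v_t|^2\,d\mu_t\,dt<\infty .
\]
All equations are understood in the sense of distributions on $(0,1)\times\R^d$.

\begin{theorem}[{\cite{bb}, \cite[Theorem 8.1]{villani}}]\label{t-bb}
Let $\mu_0,\mu_1\in\Mac$ have equal mass. Then $W_2^2(\mu_0,\mu_1)$ is the infimum of $\A[\mu,v]$ over the admissible couples with endpoints $\mu_0,\mu_1$ that solve $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=0$.
\end{theorem}

The references state this for probability measures. The general case follows by dividing by the mass, which is conserved (see \eqref{e-mass} below); the case of zero mass is trivial. We now introduce the source, under the hypotheses of \cite{pr}.

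\begin{definition}\label{d-V}
For $\mu_0,\mu_1\in\Mac$, we write $(\mu,v,h)\in V(\mu_0,\mu_1)$ if $(\mu,v)$ is an admissible couple with endpoints $\mu_0,\mu_1$, the signed source $h$ belongs to $L^1([0,1]\times\R^d)$, and \eqref{pde} holds. The action of such a triple is
\[
\B[\mu,v,h]:=a^2\|h\|_{L^1}^2+b^2\A[\mu,v],\qquad\mbox{where }\ \|h\|_{L^1}=\int_0^1|h_t|\,dt .
\]
\end{definition}

\begin{remark}\label{r-h}
Let $K$ be a closed ball containing the supports of all the $\mu_t$. Testing \eqref{pde} with functions supported in $(0,1)\times(\R^d\setminus K)$ shows that $h=0$ a.e.\ on that set. Thus $h$ has bounded support. Testing with $\eta(t)\chi(x)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near $K$, then gives the mass balance
\begin{equation}\label{e-mass}
|\mu_t|=|\mu_0|+\int_0^t\big(|h_s^+|-|h_s^-|\big)\,ds,\qquad t\in[0,1].
\end{equation}
\end{remark}

We can now state the main result.

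\begin{theorem}[Piccoli-Rossi \cite{pr}]\label{t-gbb}
For all $\mu_0,\mu_1\in\Mac$,
\begin{equation}\label{e-gbb}
\inf\big\{\B[\mu,v,h]\ \big|\ (\mu,v,h)\in V(\mu_0,\mu_1)\big\}=\T_2(\mu_0,\mu_1).
\end{equation}
\end{theorem}

Both inequalities come from the next lemma, in which $r_t$ is the mass at rest.

\begin{lemma}\label{l-rest}
Let $(\mu,v,h)\in V(\mu_0,\mu_1)$. Let $r_0\in L^1(\R^d)$ and $k\in L^1([0,1]\times\R^d)$ have bounded support, and assume that $r_t:=r_0+\int_0^tk_s\,ds\ge0$ for all $t\in[0,1]$. Then there is a vector field $w$ such that
\[
(\mu+r,\,w,\,h+k)\in V(\mu_0+r_0,\mu_1+r_1)\qquad\mbox{and}\qquad\A[\mu+r,w]\le\A[\mu,v].
\]
\end{lemma}

\begin{proof}
Since $t\mapsto r_t$ is continuous in $L^1$, the curve $\rho_t:=\mu_t+r_t$ is weak-$*$ continuous in $\Mac$, and its supports lie in one bounded set. Since $\mu_t\le\rho_t$, the Radon-Nikodym theorem on $[0,1]\times\R^d$ gives a Borel function $0\le\theta\le1$ with $d\mu_t\,dt=\theta\,d\rho_t\,dt$. Set $w:=\theta v$. Then
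\[
\A[\rho,w]=\int_0^1\!\!\int\theta^2|v|^2\,d\rho_t\,dt=\int_0^1\!\!\int\theta\,|v|^2\,d\mu_t\,dt\le\A[\mu,v].
\]
Moreover $w\rho=v\mu$, so that $\partial_t\rho+\nabla\cdot(w\rho)=\partial_t\mu+\nabla\cdot(v\mu)+\partial_tr=h+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-gbb}]
There is one step for each inequality.

\medskip
\textbf{Step 1.} We show that $\T_2(\mu_0,\mu_1)\le\B[\mu,v,h]$ for every $(\mu,v,h)\in V(\mu_0,\mu_1)$. By Remark \ref{r-h}, we can apply Lemma \ref{l-rest} with
\[
r_t:=\int_t^1h_s^+\,ds+\int_0^th_s^-\,ds\ \ge0,\qquad k=-h .
\]
We obtain a triple $(\mu+r,w,0)$ with no source. Its endpoints have equal mass by \eqref{e-mass}, and Theorem \ref{t-bb} gives
\begin{equation}\label{e-key}
W_2^2(\mu_0+r_0,\mu_1+r_1)\le\A[\mu+r,w]\le\A[\mu,v].
\end{equation}
Use $\mu_0+r_0$ and $\mu_1+r_1$ as competitors in \eqref{e-tw}. Since $|r_0|+|r_1|=\|h\|_{L^1}$, we find
\[
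\T_2(\mu_0,\mu_1)\le a^2\|h\|_{L^1}^2+b^2\A[\mu,v]=\B[\mu,v,h].
\]

\textbf{Step 2.} We show that the infimum in \eqref{e-gbb} is at most $\T_2(\mu_0,\mu_1)$. Let $\tilde\mu_0,\tilde\mu_1\in\M$ have equal mass, with $\tilde\mu_0\le\mu_0$ and $\tilde\mu_1\le\mu_1$; in particular they belong to $\Mac$. Take any $(\tilde\mu,\tilde v,0)\in V(\tilde\mu_0,\tilde\mu_1)$, and apply Lemma \ref{l-rest} to it with
\[
r_t:=(1-t)(\mu_0-\tilde\mu_0)+t(\mu_1-\tilde\mu_1)\ \ge0,\qquad k=r_1-r_0 .
\]
We obtain $(\tilde\mu+r,w,k)\in V(\mu_0,\mu_1)$, with
\[
\B[\tilde\mu+r,w,k]\le a^2\big(|\mu_0-\tilde\mu_0|+|\mu_1-\tilde\mu_1|\big)^2+b^2\A[\tilde\mu,\tilde v].
\]
By Theorem \ref{t-bb}, the infimum of the last term over $(\tilde\mu,\tilde v)$ is $b^2W_2^2(\tilde\mu_0,\tilde\mu_1)$. By Proposition \ref{p-sub}, the infimum of the resulting bound over $\tilde\mu_0,\tilde\mu_1$ is $\T_2(\mu_0,\mu_1)$.
\end{proof}

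The proof is complete, and the rest of the section concerns two variants of the statement.

\begin{remark}
The source built in Step 2 is constant in time, and in general $\|h\|_{L^1}^2\le\int_0^1|h_t|^2\,dt$. Hence \eqref{e-gbb} remains true if $\|h\|_{L^1}^2$ is replaced by $\int_0^1|h_t|^2\,dt$, a penalty studied in \cite{mrs}.
\end{remark}

\begin{remark}\label{r-norm}
The distance printed in \cite[Section 2.1]{pr} is $\widehat W_p(\mu,\nu):=|\mu|^{1-1/p}\,W_p(\mu,\nu)$. This makes no difference for $p=1$. For $p=2$, the proof in \cite{pr} applies Theorem \ref{t-bb} to measures of arbitrary mass, which presupposes \eqref{e-wp}.

In fact \eqref{e-gbb} fails for the functional $\hT$ obtained by putting $\widehat W_2$ in \eqref{e-tw}. To see this, note that the last assertion of Proposition \ref{p-sub} holds for $\hT$ too, because $|\pi'|\le|\pi|$. Take probability measures $\mu_0,\mu_1\in\Mac$ whose supports are at distance at least $1$. For $\lambda>0$ we get
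\[
\hT(\lambda\mu_0,\lambda\mu_1)\ge\lambda^2\min_{0\le s\le1}\big(4a^2(1-s)^2+b^2s^2\big),
\]
which grows quadratically in $\lambda$. On the other hand, the infimum of $\B$ on $V(\lambda\mu_0,\lambda\mu_1)$ is at most $\lambda b^2W_2^2(\mu_0,\mu_1)$.
\end{remark}

If one prefers to keep $\widehat W_2$, the same mass coefficient has to be put in the kinetic energy. Estimate \eqref{e-key} covers this reading as well.

\begin{proposition}\label{p-norm}
For all $\mu_0,\mu_1\in\Mac$, the value $\hT(\mu_0,\mu_1)$ is the infimum on $V(\mu_0,\mu_1)$ of
\[
\hB[\mu,v,h]:=a^2\|h\|_{L^1}^2+b^2\int_0^1|\mu_t|\int_{\R^d}|v_t|^2\,d\mu_t\,dt .
\]
\end{proposition}

\begin{proof}
Let $(\mu,v,h)\in V(\mu_0,\mu_1)$, and let $r$ be as in Step 1. By \eqref{e-mass},
\[
m:=\tfrac12\big(|\mu_0|+|\mu_1|-\|h\|_{L^1}\big)^+=\big(|\mu_0|-|r_1|\big)^+\le|\mu_t|\qquad\mbox{for all }t .
\]
Given $\pi\in\Pi(\mu_0+r_0,\mu_1+r_1)$, Proposition \ref{p-sub} provides $\pi'\le\pi$, with marginals below $\mu_0,\mu_1$, such that $|\mu_0|+|\mu_1|-2|\pi'|\le\|h\|_{L^1}$. Thus $|\pi'|\ge m$. Multiply $\pi'$ by a constant in $[0,1]$ so that its mass becomes $m$, and use its marginals as competitors. Since $|\mu_0|+|\mu_1|-2m\le\|h\|_{L^1}$, we get
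\[
\hT(\mu_0,\mu_1)\le a^2\|h\|_{L^1}^2+b^2m\int|x-y|^2\,d\pi .
\]
Taking the infimum over $\pi$ and using \eqref{e-key}, we conclude that $\hT(\mu_0,\mu_1)\le a^2\|h\|_{L^1}^2+b^2m\,\A[\mu,v]\le\hB[\mu,v,h]$.

For the converse we use the three-stage path of \cite{pr}. Take $(\tilde\mu,\tilde v,0)$ as in Step 2, and $0<\eps<\frac12$. Interpolate linearly, with zero velocity, from $\mu_0$ to $\tilde\mu_0$ on $[0,\eps]$ and from $\tilde\mu_1$ to $\mu_1$ on $[1-\eps,1]$. On $[\eps,1-\eps]$ follow $(\tilde\mu,\tilde v)$, rescaled in time. This triple belongs to $V(\mu_0,\mu_1)$, and the value of $\hB$ on it is
\[
a^2\big(|\mu_0-\tilde\mu_0|+|\mu_1-\tilde\mu_1|\big)^2+\frac{b^2\,|\tilde\mu_0|}{1-2\eps}\,\A[\tilde\mu,\tilde v].
\]
Let $\eps\to0$, and take the two infima as in Step 2.
\end{proof}

\end{document}
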